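\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\T}{\mathbf{T}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\OL}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\dia}[1]{\langle #1 \rangle}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Unramifiedness in weight one without doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Calegari and Specter that the Galois determinant over the weight one Katz Hecke algebra of level prime to~$p$ is unramified at~$p$. It uses neither doubling nor deformation rings, and it is the same for every~$p$.
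\end{abstract}

\maketitle
{\footnotesize
\tableofcontents
}

\section{Introduction}

Fix a prime~$p$, an integer~$N \ge 5$ not divisible by~$p$, and a finite extension~$K \subset \Qbar_p$ of~$\Q_p$ with valuation ring~$\OL$. Write~$\omega$ for the Hodge bundle on the compact modular curve~$X_1(N)$ over~$\OL$. The Katz modular forms of weight~$n$ with coefficients in an~$\OL$-module~$A$ are the elements of
$$M_n(A) = H^0(X_1(N), \omega^{n} \otimes_{\OL} A).$$
Forms of weight one modulo~$p^m$ do not always lift to characteristic zero~\cite[Appendix~A]{Edi}, so their Galois theory cannot be read off from that of classical weight one forms. Denote by~$G_{\Q,N}$ the largest quotient of~$G_{\Q} = \Gal(\Qbar/\Q)$ unramified outside~$N\infty$, and by~$\Frob_l$ an arithmetic Frobenius element at a prime~$l$. We give a new proof of the following result.

\begin{theorem}[{Calegari--Specter~\cite[Theorem~1.1]{CS}}] \label{theorem:main}
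Let~$\T$ be the~$\OL$-subalgebra of~$\End_{\OL} M_1(K/\OL)$ generated by~$T_l$ and~$\dia{l}$ for the primes~$l \nmid N$. Then there is a continuous determinant~$\T[G_{\Q}] \rightarrow \T$ of degree~$2$ which factors through~$\T[G_{\Q,N}]$, and for which~$\Frob_l$ has characteristic polynomial
$$X^2 - T_l X + \dia{l}$$
for every prime~$l \nmid N$, the prime~$l = p$ included.
\end{theorem}

For eigenforms modulo~$p$, unramifiedness at~$p$ goes back to the work of Gross~\cite{Gross} and Coleman--Voloch~\cite{CV}. For Hecke algebras, the earlier proofs known to us all rest on Wiese's method of \emph{doubling}, which embeds two independent copies of the weight one forms in a space of higher weight. Wiese~\cite{Wiese} treated most residually irreducible cases modulo~$p$, and Calegari and Geraghty~\cite[Theorem~3.11]{CG} treated the residually irreducible case for odd~$p$. Calegari and Specter construct a deformation ring of ordinary determinants. They then use the doubling lemma~\cite[Lemma~3.16]{CG} to map it onto an algebra which is free of rank two over a localization of~$\T$. Deo, Dimitrov and Wiese~\cite{DDW} adapt this argument to Hilbert modular forms, and their version is used in the recent work~\cite{KLS}. As is explained in the introduction to~\cite{DDW}, the independence of the two copies comes from the theory of the~$\theta$-operator, which over~$\Q$ is due to Katz~\cite{Katz}.

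\medskip

Our proof uses only one copy of the weight one forms. Work modulo~$p^m$, let~$T$ be the trace of the determinant that comes from higher weight, and consider the span~$W$ of the forms
$$(T(gh) - T(g))f,$$
where~$f$ has weight one, $g$ is arbitrary, and~$h$ lies in the inertia group at~$p$. The determinant is unramified at~$p$ if~$W = 0$. The shape of ordinary Galois representations shows that~$W$ is stable under~$U_p$. Being a Hecke module of weight one forms, it is also stable under~$\dia{p}$ and~$T_p = U_p + V_p\dia{p}$. It is therefore stable under~$V_p: q \mapsto q^p$. A finite set of power series with this property contains only constants, and a direct computation shows that the constant terms in~$W$ vanish.

The trace identity behind the stability under~$U_p$ is due to Calegari and Specter~\cite[\S2.2]{CS}, who credit the idea of a global ordinarity condition to Wang-Erickson~\cite{WE}. We reprove it in Lemma~\ref{lemma:higher}. What is new is the use of~$W$; see Remark~\ref{remark:related} for related ideas. Apart from standard facts on modular forms and Chenevier's description of determinants of degree~$2$, we quote only the theorems of Deligne and Wiles on classical eigenforms of higher weight. Both are also used in~\cite{CS}. We need no doubling lemma, $\theta$-operator, deformation ring or forms of level~$Np$, and we never need to know that~$V_p f$ is a modular form for a general~$f$ of weight one.

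\section{Determinants and \texorpdfstring{$q$}{q}-expansions}

Put~$G = G_{\Q,Np}$. By the Chebotarev density theorem, the Frobenius elements at primes~$l \nmid Np$ are dense in~$G$. Choose inertia and decomposition groups~$I_p \subset G_p \subset G$ at~$p$, and a Frobenius element~$\phi \in G_p$. Let~$\epsilon: G \rightarrow \Z_p^{\times}$ be the cyclotomic character.

\subsection{Determinants} \label{section:det}

By~\cite[Lemma~7.7]{Chenevier} (Lemma~1.9 in the arXiv version), a determinant of degree~$2$ of a group over a commutative ring~$R$ is the same thing as a pair~$(T,D)$ of~$R$-valued functions on the group such that~$D$ is a homomorphism to~$R^{\times}$ and
$$T(1) = 2, \qquad T(gh) = T(hg), \qquad T(g)T(h) = T(gh) + D(g)T(g^{-1}h).$$
The characteristic polynomial of~$g$ is~$X^2 - T(g)X + D(g)$. We always require~$T$ and~$D$ to be continuous. The trace and determinant of a continuous representation into~$\GL_2(R)$ form such a pair.

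For a determinant of~$G$, the elements~$h$ such that
\begin{equation} \label{eq:unramified}
D(h) = 1 \quad \text{and} \quad T(gh) = T(g) \ \text{ for all } g \in G
\end{equation}
form a closed subgroup, which is normal because~$T$ and~$D$ are class functions. The pair~$(T,D)$ descends to the quotient. So the determinant factors through~$G_{\Q,N}$ as soon as~\eqref{eq:unramified} holds for all~$h \in I_p$.

\subsection{\texorpdfstring{$q$}{q}-expansions}

For a power series~$f = \sum c_i q^i$, write
$$c(f) = c_0, \qquad U_l f = \sum c_{li} q^i, \qquad V_l f = \sum c_i q^{li}.$$
We use the model of~$X_1(N)$ that classifies embeddings of~$\mu_N$, on which the cusp~$\infty$ is defined over~$\OL$.\footnote{The choice of model does not affect Theorem~\ref{theorem:main}. The model that classifies points of order~$N$ becomes isomorphic to this one over the valuation ring~$\OL'$ of~$K(\zeta_N)$. Passing to~$\OL'$ replaces~$\T$ by~$\T \otimes_{\OL} \OL'$. A determinant over this ring with the stated Frobenius polynomials takes values in the closed subring~$\T$, by density.}

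\begin{fact} \label{fact:forms}
Let~$n \ge 1$, and let~$A$ be an~$\OL$-module.\footnote{For~(1) and~(3), see~\cite[Theorems~12.3.4 and~12.3.2]{DI}. For~(2), see~\cite[\S\S3--4]{Gross}; an integral construction of~$T_p$ in every weight is in~\cite[\S3.1]{BP}. By~(1), the formula in~(2) characterizes the operator~$T_p$ that appears in Theorem~\ref{theorem:main}. For~(4), see~\cite[\S\S5.2 and~5.5]{DS}.}
\begin{enumerate}
\item The~$q$-expansion map~$M_n(A) \rightarrow A[[q]]$ at~$\infty$ is injective. A form in~$M_n(K)$ with~$q$-expansion in~$\OL[[q]]$ lies in~$M_n(\OL)$.
\item The operators~$T_l$ and~$\dia{l}$ on~$M_n(A)$, for~$l \nmid N$, commute with each other and are functorial in~$A$. On~$q$-expansions,
$$T_l f = U_l f + l^{n-1} V_l \dia{l} f.$$
\item If~$n \ge 2$, then~$M_n(\OL/p^m) = M_n(\OL)/p^m$.
\item The space~$M_n(\Qbar_p) = M_n(\OL) \otimes_{\OL} \Qbar_p$ has a basis of eigenforms, that is, of common eigenvectors of the operators in~(2).
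\end{enumerate}
\end{fact}

Fix~$m \ge 1$ until the last paragraph of the proof of Theorem~\ref{theorem:main}, and set
$$A = \OL/p^m, \qquad M = M_1(A), \qquad U = U_p, \qquad V = V_p.$$
We identify forms over~$A$, of any weight, with their~$q$-expansions. The module~$M$ is finite because~$X_1(N)$ is proper. It is isomorphic to the~$p^m$-torsion of~$M_1(K/\OL)$, so~$\T$ acts on it. On~$M$ we have~$T_p = U + V\dia{p}$. Since~$UV = 1$, it follows that
\begin{equation} \label{eq:quadratic}
U^2 f - U T_p f + \dia{p} f = 0 \quad \text{in } A[[q]], \text{ for all } f \in M.
\end{equation}

The next observation takes the place of doubling.

\begin{prop} \label{prop:key}
Let~$W$ be a~$\T$-submodule of~$M$ such that~$UW \subset W$ and~$c(W) = 0$. Then~$W = 0$.
\end{prop}

\begin{proof}
The operator~$\dia{p}$ has finite order, so its inverse lies in~$\T$. For~$f \in W$ we thus have
$$Vf = (T_p - U)\dia{p}^{-1} f \in W.$$
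Suppose that~$f \ne 0$. It vanishes at~$q = 0$ to some exact order~$r \ge 1$, and~$V^i f$ then vanishes to exact order~$p^i r$. So~$f, Vf, V^2 f, \ldots$ are distinct elements of the finite set~$W$, which is impossible.
\end{proof}

\section{Galois Representations}

We compare weight one with the weight
$$n = 1 + 2(p-1)p^m.$$
For this~$n$ we have~$p^{n-1} \equiv 0$ and~$x^{n-1} \equiv 1$ modulo~$p^m$, for all~$x \in \Z_p^{\times}$. Put~$\psi = \epsilon^{n-1}$, so that~$\psi \equiv 1 \bmod p^m$.

\begin{fact} \label{fact:galois}
Let~$F \in M_n(\Qbar_p)$ be an eigenform, with~$T_l F = a_l F$ and~$\dia{l} F = \chi(l) F$ for~$l \nmid N$.\footnote{If the eigenvalues are those of a cuspidal newform of level dividing~$N$, then~(1) is due to Deligne~\cite{Deligne} and~(2) is~\cite[Theorem~2]{Wiles}. Otherwise~$a_l = \chi_1(l) + l^{n-1}\chi_2(l)$ for Dirichlet characters~$\chi_1,\chi_2$ modulo~$N$ with product~$\chi$, and~$\rho_F = \chi_2\psi \oplus \chi_1$ has both properties, with~$\alpha_F = \chi_1(p)$.}
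\begin{enumerate}
\item There is a continuous representation~$\rho_F: G \rightarrow \GL_2(\Qbar_p)$ of determinant~$\chi\psi$ such that~$\rho_F(\Frob_l)$ has trace~$a_l$ for all~$l \nmid Np$.
\item Suppose that~$a_p$ is a~$p$-adic unit, and let~$\alpha_F$ be the unit root of~$X^2 - a_p X + p^{n-1}\chi(p)$. Then, in a suitable basis,
$$\rho_F|_{G_p} = \begin{pmatrix} \chi\psi\lambda^{-1} & * \\ 0 & \lambda \end{pmatrix},$$
where~$\lambda$ is the unramified character with~$\lambda(\phi) = \alpha_F$.
\end{enumerate}
\end{fact}

From now on we write~$u$ for the~$p$th Hecke operator in weight~$n$, and reserve~$T_p$ for weight one. By Fact~\ref{fact:forms}(2), $u$ acts on~$M_n(A)$ as~$U$. Let~$e = \lim u^{r!}$ be the ordinary idempotent on the finite free~$\OL$-module~$M_n(\OL)$, and put~$L = eM_n(\OL)$. By Fact~\ref{fact:forms}(3),
$$L/p^m = eM_n(A) \subset A[[q]].$$
Let~$\HH \subset \End_{\OL} L$ be the~$\OL$-algebra generated by~$u$, the diamond operators, and the~$T_l$ with~$l \nmid Np$. It is finite over~$\OL$, and~$u$ is a unit in it. In particular, $U$ is injective on~$L/p^m$.

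\begin{lemma} \label{lemma:inclusion}
We have~$M \subset L/p^m$ inside~$A[[q]]$. This inclusion commutes with~$T_l$ and~$\dia{l}$ for~$l \nmid Np$.
\end{lemma}

\begin{proof}
The integer~$w = n-1$ is even, at least~$4$, and divisible by~$(p-1)p^m$. By the von Staudt--Clausen theorem, the Bernoulli number~$B_w$ has~$p$-adic valuation~$-1$. Hence the Eisenstein series
$$E_w = 1 - \frac{2w}{B_w} \sum_{i \ge 1} \sigma_{w-1}(i) q^i$$
is congruent to~$1$ modulo~$p^m$, and multiplication by~$E_w$ shows that~$M \subset M_n(A)$. This inclusion commutes with the diamond operators because~$E_w$ has level one. It then commutes with~$T_l$ for~$l \nmid Np$ by Fact~\ref{fact:forms}(2), since~$l^{n-1} = 1$ in~$A$.

Equation~\eqref{eq:quadratic} gives~$M = \dia{p}M \subset UM + U^2 M$. By induction, $M \subset u^r M_n(A)$ for every~$r$. As~$u^{r!} = e$ on~$M_n(A)$ for large~$r$, the lemma follows.
\end{proof}

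\begin{lemma} \label{lemma:higher}
There is a determinant~$(t,d)$ of~$G$ over~$\HH$ with~$t(\Frob_l) = T_l$ and~$d(\Frob_l) = l^{n-1}\dia{l}$ for~$l \nmid Np$. For all~$g \in G$ and~$h \in I_p$, it satisfies the following congruences modulo~$p^m\HH$:
\begin{align}
u\,(t(gh) - t(g)) &\equiv t(\phi gh) - t(\phi g), \label{eq:stable} \\
u^2 - u\,t(\phi) + d(\phi) &\equiv 0. \label{eq:root}
\end{align}
\end{lemma}

\begin{proof}
By Fact~\ref{fact:forms}(4), $L \otimes_{\OL} \Qbar_p$ has a basis of eigenforms~$F$, and each has unit~$u$-eigenvalue. Their eigenvalues identify~$\HH$ with a compact subring of~$\prod_F \Qbar_p$. Let~$t$ and~$d$ be the trace and determinant of~$\prod_F \rho_F$. They have the stated values on Frobenius elements, so by density they take all their values in~$\HH$.

At~$X = u$, the polynomial~$X^2 - uX + p^{n-1}\dia{p}$ vanishes modulo~$p^m$ and its derivative is the unit~$u$. By Hensel's lemma it has a root~$\alpha \in u + p^m\HH$. This root is a unit, so its component at~$F$ is~$\alpha_F$. Since~$\chi$ and~$\lambda$ are trivial on~$I_p$, Fact~\ref{fact:galois}(2) gives
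$$(\rho_F(h) - \psi(h))(\rho_F(\phi) - \alpha_F)
= \begin{pmatrix} 0 & * \\ 0 & * \end{pmatrix} \begin{pmatrix} * & * \\ 0 & 0 \end{pmatrix} = 0.$$
Multiplying on the left by~$\rho_F(g)$ and taking traces, for every~$F$, we obtain
$$\alpha\,(t(gh) - \psi(h)t(g)) = t(\phi gh) - \psi(h) t(\phi g).$$
Also~$\alpha^2 - \alpha\,t(\phi) + d(\phi) = 0$, because~$\alpha_F$ is an eigenvalue of~$\rho_F(\phi)$. Both identities hold in~$\HH$. Modulo~$p^m\HH$ we have~$\alpha \equiv u$ and~$\psi(h) \equiv 1$, and they become~\eqref{eq:stable} and~\eqref{eq:root}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let~$\T(m)$ be the image of~$\T$ in~$\End_{\OL} M$. The pair~$(t,d)$ is locally constant modulo~$p^m\HH$. So for each~$g \in G$ there is, by density, a prime~$l \nmid Np$ with~$t(g) \equiv T_l$ and~$d(g) \equiv \dia{l}$. By Lemma~\ref{lemma:inclusion}, the operators~$t(g)$ and~$d(g)$ preserve~$M$, and their restrictions to~$M$ are the weight one operators
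\begin{equation} \label{eq:chebotarev}
T(g) = T_l, \qquad D(g) = \dia{l}.
\end{equation}
These restrictions form a determinant~$(T,D)$ of~$G$ over~$\T(m)$, with the required values at~$\Frob_l$ for~$l \nmid Np$. Again by density, $D$ is the composite of~$G \rightarrow \Gal(\Q(\zeta_N)/\Q) = (\Z/N\Z)^{\times}$ with the diamond action. Hence~$D(I_p) = 1$ and~$D(\phi) = \dia{p}$.

We now apply Proposition~\ref{prop:key} to
$$W = \sum_{g \in G,\ h \in I_p} (T(gh) - T(g))M.$$
This is a~$\T$-submodule of~$M$ because~$\T$ is commutative. It is stable under~$U$, because for~$f \in M$ the congruence~\eqref{eq:stable} gives
$$U(T(gh) - T(g))f = (T(\phi gh) - T(\phi g))f.$$
Next, \eqref{eq:chebotarev} and Fact~\ref{fact:forms}(2) show that
$$c(T(g)f) = c(f) + c(D(g)f) \quad \text{for all } g \in G \text{ and } f \in M.$$
The right-hand side is unchanged when~$g$ is replaced by~$gh$ with~$h \in I_p$, so~$c(W) = 0$. The proposition now gives~$W = 0$. Thus~\eqref{eq:unramified} holds in~$\T(m)$ for all~$h \in I_p$, and~$(T,D)$ factors through~$G_{\Q,N}$.

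To identify~$T(\phi)$, apply~\eqref{eq:root} to~$f \in M$ and subtract~\eqref{eq:quadratic}. The result is
$$U(T_p - T(\phi))f = 0.$$
Since~$U$ is injective on~$L/p^m \supset M$, we get~$T(\phi) = T_p$.

Finally, let~$m$ vary. The torsion module~$M_1(K/\OL)$ has finite~$p$-torsion, so its Pontryagin dual is finitely generated over~$\OL$, and hence so is~$\T$. The map~$\T \rightarrow \varprojlim \T(m)$ is continuous and injective with dense image. As~$\T$ is compact, it is an isomorphism of topological rings. The determinants over the rings~$\T(m)$ are compatible, since they agree on Frobenius elements. Their limit is a determinant of~$G_{\Q,N}$ over~$\T$ with the required characteristic polynomials.
\end{proof}

\begin{remark} \label{remark:related}
Ideals of the Hecke algebra away from~$p$ that are stable under~$U_p$ already play a central role in~\cite[\S2]{Wiese} and~\cite[\S3]{CG}, where they are identified by means of doubling. That weight one forms are ordinary, as a consequence of Gross's formula for~$T_p$, is also used in those papers. The growth of the order of vanishing under~$V$ is a familiar device. Dimitrov and Wiese~\cite{DW} obtain doubling for a single eigenform by a~$q$-expansion argument, and in~\cite{DDW} cusp forms of partial weight zero are shown to vanish because a partial Frobenius operator is both injective and nilpotent on them. Proposition~\ref{prop:key} is an argument of the same kind.
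\end{remark}

\begin{remark}
The hypothesis~$c(W) = 0$ cannot be dropped from Proposition~\ref{prop:key}. For~$p = 2$ and~$m = 1$, the Hasse invariant has weight one and~$q$-expansion~$1$, and it spans a submodule stable under~$\T$ and~$U$. The same form shows that the doubling map~$(f,f') \mapsto f + Vf'$ is not injective on~$M \oplus M$ in this case. The computation of constant terms is what allows the proof above to include non-cuspidal forms for~$p = 2$ with no separate argument.
\end{remark}

\end{document}
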